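\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,mathtools}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\TT}{{\mathbb T}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\ii}{\sqrt{-1}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\Hess}{\operatorname{Hess}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\demph}[1]{{\sl #1}}

\title{Real Critical Points of Bloch Varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The complex critical points of the Bloch variety of a periodic graph operator are bounded in number by a volume, but only those over the compact torus affect the spectrum. We show that this bound is asymptotically sharp for real critical points in dimension two. The $\ZZ^2$-periodic graph with $N$ vertices in each cell and all edges within cells and between adjacent cells has $4N^3$ complex critical points, and we construct operators for which at least $4(N{-}2)(N{-}3)(N{-}4)$ are real. Patchworking on the compact torus carries this proportion to long-range interactions of any shape. In every dimension, the volume gives the correct order of magnitude. We also settle a question left open by Regan, Sottile, and Telen.
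\end{abstract}

\maketitle

\section*{Introduction}

An operator on a $\ZZ^d$-periodic graph with $N$ orbits of vertices has $N$ band functions on the torus $\TT^d$, whose graphs form its real Bloch variety. Their critical points account for the edges of the spectrum and the van Hove singularities of the density of states~\cite{Kuchment,vanHove}. Morse theory gives lower bounds for their number~\cite{BZ,vanHove}, and there are graphs for which every band function has only $2^d$ of them~\cite{FS25}. We are concerned with the other extreme: how many critical points can there be?

Over the complex numbers much is known. The algebraic study of Bloch varieties goes back to~\cite{GKT}. Do, Kuchment, and Sottile~\cite{DKS} found 32 critical points for the $\ZZ^2$-periodic graph with two vertices per cell and all edges between adjacent cells. Faust and Sottile~\cite{FS24} proved the general bound $d!\,N^{d+1}\vol(Q)$, where the polytope $Q$ records which cells interact, and showed that it is attained for dense graphs when $d=2$ or $3$. Refinements for other graphs are in~\cite{FRS}.

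A complex critical point has spectral meaning only if it lies over $\TT^d$, which is the real locus of a non-standard real structure. Regan, Sottile, and Telen~\cite{RST} introduced Bloch discriminants to track the number of these real critical points, and studied three graphs with $N=d=2$. For two of the graphs they found parameters at which all critical points are real. For the third, a search through 1.5 million parameters produced no more than 24 real critical points out of 32. This leaves open whether the complex count has any bearing on the real one in general. An operator has only on the order of $N^2$ parameters with which to control $N^{d+1}$ critical points, and its Bloch variety is very special, as every fiber over $\TT^d$ is totally real.

Our main result is that in dimension two the two counts agree asymptotically. For the graph of~\cite{DKS} with $N$ vertices per cell in place of two, all but a fraction $O(1/N)$ of the $4N^3$ critical points can be real. This remains true for graph Laplacians with positive conductances and no potential. The construction starts from $N$ shifted cosines, any two of which cross with opposite slopes. A hierarchy of couplings then produces six critical points near each crossing for each band of higher index. We carry the result to dilations of any polygon $Q$ and prove that the bound of~\cite{FS24} has the right order of magnitude for all $d\geq 2$ and all $Q$. Finally, we explain the experiment of~\cite{RST}: the maximum for their third graph is 24 when the edge labels are positive, as they were in the search, and 32 otherwise. We do not decide whether all $4N^3$ critical points can be real when $N\geq 3$, and we do not determine the best constant when $d\geq 3$.

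Our arguments use Schur complements and degenerations. In Section~\ref{S:patchwork} we also use Viro's patchworking~\cite{Viro}, which for the standard real structure was applied to critical points of polynomials by Shustin~\cite{Shustin} and to asymptotically maximal hypersurfaces by Bertrand~\cite{Bertrand}. We pass between the two real structures by taking leading terms along a flag, an idea from the theory of Newton--Okounkov bodies~\cite{KK}.

Section~\ref{S:real} gives definitions and states the results. Section~\ref{S:local} treats a $2\times2$ local model, which is used in Section~\ref{S:many} to prove the main theorem. General polygons are the subject of Section~\ref{S:patchwork} and higher dimensions of Section~\ref{S:higher}. The graph of~\cite{RST} is treated in Section~\ref{S:five}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Real critical points}\label{S:real}

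Let $Q=-Q\subset\RR^d$ be a $d$-dimensional lattice polytope with Euclidean volume $\vol(Q)$. The \demph{dense graph} $\Gamma(N,Q)$ has vertex set $\{1,\dotsc,N\}\times\ZZ^d$, with distinct vertices $(u,a)$ and $(v,b)$ adjacent when $a-b\in Q$. Real periodic edge labels and a real periodic potential define a self-adjoint operator on this graph. We write points of $\TT^d$ as angles $\theta\in(\RR/2\pi\ZZ)^d$. The Floquet transform turns the operator into multiplication by its \demph{Floquet matrix}
\[
  H(\theta)\ =\ \sum_{a\in Q\cap\ZZ^d} H_a\, e^{\ii\,a\cdot\theta}\,,\qquad H_a\in\RR^{N\times N}\,,\quad H_{-a}=H_a^T\,.
\]
The diagonal of $H_0$ is the potential, and all other entries of the $H_a$ are edge labels. Thus the Floquet matrices for $\Gamma(N,Q)$ are the trigonometric polynomials with frequencies in $Q$ that take Hermitian values and satisfy
\begin{equation}\label{Eq:reciprocal}
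  H(-\theta)\ =\ \overline{H(\theta)}\,.
\end{equation}
We allow edge labels to vanish, which by Lemma~\ref{L:persist} makes no difference. The graph with edges only within cells and between adjacent cells corresponds to the cross polytope $\Diamond_d\vcentcolon=\conv\{\pm e_1,\dotsc,\pm e_d\}$.

We also need families of Hermitian matrices on open subsets of $\RR^d$.

\begin{definition}
Let $H(\theta)$ be a smooth family of Hermitian matrices. A \demph{nondegenerate real critical point} of $H$ is a pair $(\theta,\lambda)$ such that $\lambda$ is a simple eigenvalue of $H(\theta)$ and the corresponding eigenvalue function has zero gradient and invertible Hessian at $\theta$. Write $\nu(H)$ for their number. Let $\rho(N,Q)$ be the maximum of $\nu(H)$ over all Floquet matrices $H$ for $\Gamma(N,Q)$.
\end{definition}

Let $D(\theta,\lambda)\vcentcolon=\det(H(\theta)-\lambda)$. The \demph{critical point equations} are
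\begin{equation}\label{Eq:CPE}
  D\ =\ \frac{\partial D}{\partial\theta_1}\ =\ \dotsb\ =\ \frac{\partial D}{\partial\theta_d}\ =\ 0\,.
\end{equation}
At a solution, their Jacobian determinant is $\pm\,\partial_\lambda D\cdot\det\Hess_\theta D$. Hence the nondegenerate real critical points are exactly the \demph{regular} real solutions of~\eqref{Eq:CPE}, those where the Jacobian is invertible. By~\cite[Thm.~A]{FS24}, for a Floquet matrix these equations have at most $d!\,N^{d+1}\vol(Q)$ isolated complex solutions, counted with multiplicity. Therefore
\begin{equation}\label{Eq:upper}
  \rho(N,Q)\ \leq\ d!\,N^{d+1}\vol(Q)\,.
\end{equation}
When $d=2$ and the parameters are generic, the number of complex solutions equals $2N^3\vol(Q)$, by~\cite[Thm.~C]{FS24}. We now state our results.

\begin{theorem}\label{T:main}
Let $Q=\conv\{\pm a,\pm b\}\subset\RR^2$ be a lattice parallelogram and let $N\geq2$. Then
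\[
  2(N-2)(N-3)(N-4)\vol(Q)\ \leq\ \rho(N,Q)\ \leq\ 2N^3\vol(Q)\,.
\]
In particular, $\rho(N,\Diamond_2)=4N^3-O(N^2)$.
\end{theorem}

\begin{theorem}\label{T:polygon}
For every centrally symmetric lattice polygon $Q$ and every $N\geq 1$,
\[
  \liminf_{k\to\infty}\ \frac{\rho(N,kQ)}{2N^3\vol(kQ)}\ \geq\ \frac{\rho(N,\Diamond_2)}{4N^3}\,.
\]
The right side equals $1$ when $N\leq 2$, and it is at least $1-9/N$ for all $N$.
\end{theorem}

\begin{theorem}\label{T:higher}
For $d\geq2$, $N\geq 2$, and every centrally symmetric lattice polytope $Q$ of dimension $d$,
\[
  \rho(N,Q)\ \geq\ 3\cdot 2^{d-1}\binom{N-2}{d+1}\vol(Q)\,.
\]
\end{theorem}

Regular solutions of~\eqref{Eq:CPE} make sense for any smooth real function $D(\theta,\lambda)$. They are unaffected by multiplying $D$ by a nowhere vanishing function, by changing the coordinates $\theta$, and by affine changes of $\lambda$. We will use the following consequence of the implicit function theorem throughout.

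\begin{lemma}\label{L:persist}
Suppose that $D$ has a regular solution to~\eqref{Eq:CPE}. Then every real function sufficiently close to $D$ in the $C^2$ norm near this solution has a regular solution nearby, which tends to the given one as the function tends to $D$.
\end{lemma}

In particular, the lower bounds above hold on nonempty open sets of parameters, and hence on a chamber of any Bloch discriminant in the sense of~\cite{RST}. The next lemma reduces Theorems~\ref{T:main} and~\ref{T:higher} to cross polytopes.

\begin{lemma}\label{L:cover}
If $a_1,\dotsc,a_d\in Q\cap\ZZ^d$ are linearly independent, then $\rho(N,Q)\geq|\det(a_1,\dotsc,a_d)|\cdot\rho(N,\Diamond_d)$.
\end{lemma}
\begin{proof}
Pull back a Floquet matrix along $\theta\mapsto(a_1\cdot\theta,\dotsc,a_d\cdot\theta)$, which is a covering map of $\TT^d$ of degree $|\det(a_1,\dotsc,a_d)|$.
\end{proof}

Our constructions use potentials and edge labels of both signs. At the cost of one more vertex per cell, neither is needed. A \demph{weighted Laplacian} is an operator of the form $(Lf)(u)=\sum_{v\sim u}c_{uv}(f(u)-f(v))$ with all $c_{uv}>0$.

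\begin{proposition}
Some periodic weighted Laplacian on $\Gamma(N{+}1,Q)$ has at least $\rho(N,Q)$ nondegenerate real critical points.
\end{proposition}
\begin{proof}
Let $H$ attain $\rho(N,Q)$. Set $h(\theta)\vcentcolon=\sum_{a\in Q\cap\ZZ^d}(1-\cos a\cdot\theta)$ and fix $C>\max h$. Let $O$ be a real orthogonal matrix of size $N+1$ whose last column is a multiple of $\mathbf 1=(1,\dotsc,1)^T$. For $\Lambda>0$, consider
\[
  L\ \vcentcolon=\ O\bigl((H+C\Lambda)\oplus\Lambda h\bigr)O^T\ =\
  \Lambda\Bigl(C+\frac{h-C}{N+1}\,\mathbf 1\mathbf 1^T\Bigr)+O(H\oplus 0)O^T\,.
\]
For large $\Lambda$, every edge label of $L$ is negative. As $L(0)\mathbf 1=0$, it is the Floquet matrix of a weighted Laplacian. For large $\Lambda$ the band $\Lambda h$ lies below the bands of $H+C\Lambda$, so $\nu(L)\geq\nu(H)$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{A local model}\label{S:local}

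Let $\kappa,c$ be nonzero real numbers and let $P,R$ be Hermitian $2\times 2$ matrices. All the critical points in Theorem~\ref{T:main} will come from copies of the family
\begin{equation}\label{Eq:model}
  G(x,T)\ \vcentcolon=\ \begin{pmatrix}\kappa x&0\\0&-\kappa x\end{pmatrix}-\frac{P}{T}-\frac{R}{T+c}\,,
  \qquad x\in\RR\,,\quad T\in\RR\smallsetminus\{0,-c\}\,.
\end{equation}
When $P$ and $R$ are real, set $p_\pm\vcentcolon=\frac12(P_{11}+P_{22})\pm P_{12}$ and $r_\pm\vcentcolon=\frac12(R_{11}+R_{22})\pm R_{12}$. Call the real pair $(P,R)$ \demph{admissible} if $r_+r_->0$, $R_{12}\neq 0$, and
\begin{equation}\label{Eq:admissible}
  0\ <\ -\frac{p_-}{r_-}\ <\ \Bigl(\frac{P_{12}}{R_{12}}\Bigr)^2\ <\ -\frac{p_+}{r_+}\ <\ 1\,.
\end{equation}

\begin{lemma}\label{L:local}
Fix $\kappa$, $c$, and an admissible pair. If the Hermitian pair $(P,R)$ is sufficiently close to it and $P_{12}/R_{12}\notin\RR$, then $\nu(G)\geq 6$.
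\end{lemma}

\begin{proof}
Use the coordinate $w\vcentcolon=T/(T+c)\in\RR\smallsetminus\{0,1\}$, so that
\[
  M(w)\ \vcentcolon=\ -\frac{P}{T}-\frac{R}{T+c}\ =\ \frac{w-1}{c}\Bigl(R+\frac{P}{w}\Bigr)\,.
\]
Let $h\vcentcolon=\frac12(M_{11}+M_{22})$ and $b\vcentcolon=M_{12}$, and define
\[
  F(\varphi,w)\ \vcentcolon=\ h(w)+\Re\bigl(e^{\ii\,\varphi}\,b(w)\bigr)\,,\qquad \varphi\in\RR/2\pi\ZZ\,.
\]
Suppose first that $P_{12}/R_{12}\notin\RR$, so that $b$ never vanishes. With $\xi\vcentcolon=\kappa x+\frac12(M_{11}-M_{22})$, the eigenvalues of $G$ are $h\pm\sqrt{\xi^2+|b|^2}$, and they are simple. In the coordinates $(\xi,w)$, their nondegenerate critical points are those with $\xi=0$ and $w$ a nondegenerate critical point of $h\pm|b|$. Since $F=h+|b|\cos(\varphi+\arg b)$, the nondegenerate critical points of $F$ also correspond bijectively to those of the two functions $h\pm|b|$. Thus $\nu(G)$ is the number of nondegenerate critical points of $F$.

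The function $F$ depends smoothly on $(P,R)$, so it suffices to find six nondegenerate critical points of $F$ when $(P,R)$ is admissible. In that case $b$ is real and
\[
  F\ =\ h+b\cos\varphi\ =\ \cos^2(\varphi/2)\,F_+ + \sin^2(\varphi/2)\,F_-\,,
\]
where $F_\pm\vcentcolon=h\pm b$. Writing $s_\pm\vcentcolon=-p_\pm/r_\pm$, we have
\[
  F_\pm'(w)\ =\ \frac{r_\pm}{c}\Bigl(1-\frac{s_\pm}{w^2}\Bigr)\,.
\]
The only zero of $b$ is $w_0\vcentcolon=-P_{12}/R_{12}$. It is simple, and $0<s_-<w_0^2<s_+<1$.

The four points $(0,\pm\sqrt{s_+})$ and $(\pi,\pm\sqrt{s_-})$ are critical. The Hessian is $\diag(-b,F_+'')$ at the first two and $\diag(b,F_-'')$ at the last two, so they are nondegenerate. Along $w=w_0$ we have $\partial_\varphi F=0$. As $F_+'(w_0)$ and $F_-'(w_0)$ have opposite signs, $\partial_wF$ vanishes at two points $(\pm\varphi_0,w_0)$ with $0<\varphi_0<\pi$. There the Hessian has determinant $-(b'(w_0)\sin\varphi_0)^2\neq0$.
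\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Graphs with many bands}\label{S:many}

Write $H^{[j]}$ for the leading $j\times j$ block of a matrix $H$. If $H$ is a Floquet matrix for $\Gamma(N,Q)$, then $H^{[j]}$ is one for $\Gamma(j,Q)$. We prove the following statement, whose extra strength will be used in Section~\ref{S:higher}.

\begin{proposition}\label{P:main}
For every even $N$, there is a Floquet matrix $H$ for $\Gamma(N,\Diamond_2)$ with $\nu(H^{[j]})\geq 24\binom{j-2}{3}$ for all $2\leq j\leq N$.
\end{proposition}

This gives $\rho(j,\Diamond_2)\geq4(j-2)(j-3)(j-4)$ for every $j\geq 2$. Theorem~\ref{T:main} then follows from Lemma~\ref{L:cover} and~\eqref{Eq:upper}, as $\conv\{\pm a,\pm b\}$ has area $2|\det(a,b)|$.

We first construct a Hermitian family on the cylinder $\TT\times\RR$, of the form
\[
  K(\theta,t)\ =\ Y(\theta)+W+tB\,.
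\]
Call $(\alpha,\beta,n,j)$ an \demph{index quadruple} if $1\leq\alpha<\beta\leq n-2$ and $n<j\leq N$. For a given $j$ there are $\binom{j-2}{3}$ of them. Each will contribute two copies of the local model to $K^{[j]}$.

\subsection{The uncoupled bands}\label{SS:bands}
Let $e_1,\dotsc,e_N$ be the standard basis of $\CC^N$, and define another orthonormal basis by
\[
  f_{2l-1}\ \vcentcolon=\ \tfrac{1}{\sqrt2}\bigl(e_{2l-1}+\ii\,e_{2l}\bigr)\,,\qquad f_{2l}\ \vcentcolon=\ \overline{f_{2l-1}}\,.
\]
Note that $f_\alpha$ lies in the span of $e_1,\dotsc,e_{\alpha+1}$. Choose angles $0<\phi_1<\phi_3<\dotsb<\phi_{N-1}<\pi/2$ and put $\phi_{2l}\vcentcolon=-\phi_{2l-1}$. Set
\[
  y_\alpha(\theta)\ \vcentcolon=\ \cos(\theta-\phi_\alpha)\qquad\mbox{and}\qquad
  Y(\theta)\ \vcentcolon=\ \sum_{\alpha=1}^N y_\alpha(\theta)\,f_\alpha f_\alpha^*\,.
\]
Then $Y(-\theta)=\overline{Y(\theta)}$.

For $\alpha<\beta$, the graphs of $y_\alpha$ and $y_\beta$ meet in two \demph{crossings} $(\theta_0,\lambda_0)$, namely
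\[
  \bigl(\tfrac{\phi_\alpha+\phi_\beta}{2}\,,\ \cos\tfrac{\phi_\alpha-\phi_\beta}{2}\bigr)
  \qquad\mbox{and}\qquad
  \bigl(\tfrac{\phi_\alpha+\phi_\beta}{2}+\pi\,,\ -\cos\tfrac{\phi_\alpha-\phi_\beta}{2}\bigr)\,.
\]
At each the slopes are opposite, $\kappa\vcentcolon=y_\alpha'(\theta_0)=-y_\beta'(\theta_0)\neq0$. No third graph passes through a crossing, because $\phi\mapsto\cos(\theta_0-\phi)$ takes each value at most twice on the circle.

Fix an index quadruple and a crossing of $y_\alpha$ and $y_\beta$. Decompose $\CC^j$ orthogonally as $U\oplus U'\oplus U''$, where
\begin{gather*}
  U\ \vcentcolon=\ \operatorname{span}(f_\alpha,f_\beta)\,,\qquad
  U\oplus U'\ =\ \operatorname{span}(e_1,\dotsc,e_n)\,,\\
  U''\ \vcentcolon=\ \operatorname{span}(e_{n+1},\dotsc,e_j)\,.
\end{gather*}
Since $\beta\leq n-2$, we have $e_n\in U'$. Let $A$ be the compression of $Y(\theta_0)-\lambda_0$ to $U'$.

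\begin{lemma}\label{L:g}
The operator $A$ is invertible and $g\vcentcolon=e_n^*A^{-1}e_n$ is nonzero.
\end{lemma}
\begin{proof}
Put $z_\iota\vcentcolon=y_\iota(\theta_0)-\lambda_0$, which is nonzero for $\iota\neq\alpha,\beta$. Also put
\[
  \zeta\ \vcentcolon=\ e_n^*\bigl(Y(\theta_0)-\lambda_0\bigr)e_n\ =\ \cos\phi_n\cos\theta_0-\lambda_0\,.
\]
As $\frac12|\phi_\alpha-\phi_\beta|<|\phi_n|<\pi/2$, we have $|\lambda_0|>\cos\phi_n$, and so $\zeta\neq0$.

If $n$ is odd, then $A$ is diagonal in the basis consisting of $e_n$ and the $f_\iota$ with $\iota<n$ and $\iota\neq\alpha,\beta$. Its entries are $\zeta$ and the $z_\iota$, and $g=1/\zeta$. If $n$ is even, then $A$ is diagonal in the basis of the $f_\iota$ with $\iota\leq n$ and $\iota\neq\alpha,\beta$. Its entries are the $z_\iota$, and $g=\frac12(z_{n-1}^{-1}+z_n^{-1})=\zeta/(z_{n-1}z_n)$.
\end{proof}

\subsection{The couplings}\label{SS:couplings}
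Let $\delta>0$ and put $\varepsilon_m\vcentcolon=(-\delta)^m$. We will choose vectors
\[
  v_m\ =\ \sum_{\alpha\leq m-2}v_{m\alpha}\,f_\alpha\ \in\ \operatorname{span}(e_1,\dotsc,e_{m-1})\,.
\]
Given an index quadruple and $m\geq n$, let $u_m\vcentcolon=(v_{m\alpha},v_{m\beta})^T$ be the projection of $v_m$ to $U$, written in the basis $f_\alpha,f_\beta$. For either crossing of $y_\alpha$ and $y_\beta$, define
\begin{equation}\label{Eq:PR}
  P\ \vcentcolon=\ \sum_{m=n+1}^{j}\varepsilon_m\,u_mu_m^*\,,\qquad
  R\ \vcentcolon=\ \varepsilon_n\,u_nu_n^*\,,\qquad c\ \vcentcolon=\ \varepsilon_n/g\,.
\end{equation}

\begin{lemma}\label{L:choice}
We may choose $\delta$ and the $v_{m\alpha}\in\CC$ so that for every index quadruple and both crossings, the family~\eqref{Eq:model} with data $\kappa$ and~\eqref{Eq:PR} has $\nu(G)\geq6$.
\end{lemma}
\begin{proof}
First take $v_{m\alpha}=1+\alpha\delta^m$. Then $r_\pm=\frac12\varepsilon_n(v_{n\alpha}\pm v_{n\beta})^2$, and $p_\pm$ is the sum of the corresponding expressions for $m=n+1,\dotsc,j$. As $\delta\to0$,
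\[
  r_+\sim2\varepsilon_n\,,\qquad p_+\sim2\varepsilon_{n+1}\,,\qquad
  R_{12}\sim\varepsilon_n\,,\qquad P_{12}\sim\varepsilon_{n+1}\,,
\]
and
\[
  r_-\ =\ \tfrac12(\beta-\alpha)^2\varepsilon_n\delta^{2n}\,,\qquad
  p_-\ \sim\ \tfrac12(\beta-\alpha)^2\varepsilon_{n+1}\delta^{2n+2}\,.
\]
The three middle terms of~\eqref{Eq:admissible} are therefore asymptotic to $\delta^3$, $\delta^2$, and $\delta$, and $r_+r_->0$. Fix $\delta$ so small that $(P,R)$ is admissible for each of the finitely many index quadruples.

Now let the $v_{m\alpha}$ vary in $\CC$. For each quadruple, $\Im(P_{12}\overline{R_{12}})$ is a polynomial in their real and imaginary parts. It is not identically zero, as changing the argument of $v_{n\alpha}$ rotates $R_{12}$ and fixes $P$. Hence an arbitrarily small perturbation makes all of these polynomials nonzero, and Lemma~\ref{L:local} applies.
\end{proof}

Fix such a choice. For $0<\tau<1$, let $\gamma_m\vcentcolon=\tau^{3^{N-m}}$, so that $\gamma_{m-1}=\gamma_m^3$. We complete the definition of $K$ by setting
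\[
  W\ \vcentcolon=\ \sum_{m=1}^N\gamma_m\bigl(v_me_m^*+e_mv_m^*\bigr)
  \qquad\mbox{and}\qquad
  B\ \vcentcolon=\ \sum_{m=1}^N\frac{\gamma_m^2}{\varepsilon_m}\,e_me_m^*\,.
\]
The blocks $W^{[j]}$ and $B^{[j]}$ are given by the same sums, restricted to $m\leq j$.

\subsection{The scaling limit}

\begin{lemma}\label{L:cylinder}
For $\tau$ sufficiently small, $\nu(K^{[j]})\geq12\binom{j-2}{3}$ for all $2\leq j\leq N$.
\end{lemma}
\begin{proof}
Fix an index quadruple and a crossing $(\theta_0,\lambda_0)$ of $y_\alpha$ and $y_\beta$. We drop the superscript $[j]$ and write $\gamma\vcentcolon=\gamma_n$. Introduce coordinates $(x,T,\mu)$ by
\begin{equation}\label{Eq:scale}
  \theta\ =\ \theta_0+\gamma^2x\,,\qquad t\ =\ \gamma^{-2}\,T\,,\qquad \lambda\ =\ \lambda_0+\gamma^2\mu\,.
\end{equation}
Let $S$ be the positive operator on $\CC^j$ which is $\gamma^{-1}$ on $U$, is the identity on $U'$, and multiplies $e_m$ by $\gamma/\gamma_m$ for $m>n$. Then $\|S\|=\gamma^{-1}$. As $\tau\to0$, the operator $\gamma S$ tends to the orthogonal projection to $U$, and the restriction of $S$ to $U'\oplus U''$ tends to the orthogonal projection to $U'$. We compute the limit of $S(K-\lambda)S$ one term at a time.

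Both $S$ and $Y$ preserve $U$ and $U'\oplus U''$. Hence
\[
  S\bigl(Y(\theta)-\lambda\bigr)S\ \longrightarrow\ \diag(\kappa x-\mu,\,-\kappa x-\mu)\ \oplus\ A\ \oplus\ 0\,.
\]
For $m<n$ we have $\gamma_m\leq\gamma^3$, so the $m$th terms of $SWS$ and of $tSBS$ are $O(\gamma)$ and $O(\gamma^2)$, respectively. For $m\geq n$ we have $\gamma_mSe_m=\gamma e_m$. Thus the $m$th term of $tSBS$ equals $(T/\varepsilon_m)e_me_m^*$, and the $m$th term of $SWS$ is
\[
  (\gamma Sv_m)e_m^*+e_m(\gamma Sv_m)^*\ \longrightarrow\ u_me_m^*+e_mu_m^*\,.
\]
Altogether, $S(K-\lambda)S$ tends to
\begin{equation}\label{Eq:limit}
  \bigl(\diag(\kappa x-\mu,\,-\kappa x-\mu)\oplus A\oplus0\bigr)\ +\
  \sum_{m=n}^j\Bigl(u_me_m^*+e_mu_m^*+\frac{T}{\varepsilon_m}e_me_m^*\Bigr)\,.
\end{equation}
The entries are entire functions of $(x,T,\mu)$ and the convergence is locally uniform on $\CC^3$, so all derivatives converge as well.

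We take the Schur complement of~\eqref{Eq:limit} onto $U$. There are no entries between $U'$ and $U''$. The block on $U''$ is diagonal with entries $T/\varepsilon_m$, and it contributes $-P/T$. The block on $U'$ is $A'\vcentcolon=A+(T/\varepsilon_n)e_ne_n^*$. By Lemma~\ref{L:g} and the formulas for a rank one update,
\[
  \det A'\ =\ \frac{\det A}{c}\,(T+c)\qquad\mbox{and}\qquad
  e_n^*(A')^{-1}e_n\ =\ \frac{g}{1+gT/\varepsilon_n}\ =\ \frac{\varepsilon_n}{T+c}\,.
\]
This block therefore contributes $-R/(T+c)$. We conclude that
\[
  (\det S)^2\det(K-\lambda)\ \longrightarrow\ C\,T^{j-n}\,(T+c)\,\det\bigl(G(x,T)-\mu\bigr)
\]
for a nonzero constant $C$. By Lemmas~\ref{L:choice} and~\ref{L:persist}, for small $\tau$ the family $K$ has six nondegenerate real critical points whose coordinates $(x,T,\mu)$ converge to distinct limits with $T\neq0$.

It remains to see that different choices give different points. By~\eqref{Eq:scale}, the coordinates $(\theta,\lambda)$ of these six points tend to the crossing, which determines $\alpha$ and $\beta$. Their coordinate $t$ has order exactly $\gamma_n^{-2}$, which determines $n$. With two crossings for each of the $\binom{j-2}{3}$ quadruples, the lemma follows.
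\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:main}]
Fix $\tau$ as in Lemma~\ref{L:cylinder}. Let $\Re W$ and $\Im W$ be the entrywise real and imaginary parts of $W$, which are symmetric and skew-symmetric. For $\Lambda>0$, define
\[
  H(\theta,\eta)\ \vcentcolon=\ Y(\theta)+\Re W+\ii\,\sin\eta\,\Im W+\Lambda\cos\eta\;B\,.
\]
This is Hermitian, has frequencies in $\Diamond_2$, and satisfies~\eqref{Eq:reciprocal}. On $0<\eta<\pi$, use the coordinate $t=\Lambda\cos\eta$, so that $\sin\eta=\sqrt{1-t^2/\Lambda^2}$. As $\Lambda\to\infty$, the family $H$ tends to $K(\theta,t)$ with all derivatives on compact sets. For large $\Lambda$, each $H^{[j]}$ thus has $12\binom{j-2}{3}$ nondegenerate real critical points with $0<\eta<\pi$. By~\eqref{Eq:reciprocal}, it has as many with $-\pi<\eta<0$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Patchworking on the compact torus}\label{S:patchwork}

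Viro's method separates its pieces using the action of $\RR_{>0}^2$, which does not preserve $\TT^2$. We therefore move to the standard real structure, patchwork there, and move back. A \demph{Hermitian polynomial} is a Laurent polynomial in two real variables whose coefficients are Hermitian $N\times N$ matrices.

\begin{lemma}\label{L:toPoly}
For every $\epsilon>0$ and all sufficiently large $m$, there is a Hermitian polynomial $G$ with nonnegative exponents and degree at most $m$ such that $\nu(G)\geq\frac14(1-\epsilon)\,m^2\rho(N,\Diamond_2)$.
\end{lemma}
\begin{proof}
Let $H(\theta)=H_0+\sum_{i=1}^2(C_i\cos\theta_i+S_i\sin\theta_i)$ attain $\rho(N,\Diamond_2)$. Fix a closed interval $I\subset(0,\pi)$ with $|I|^2>(1-\epsilon)\pi^2$. Given $\delta>0$, choose a real polynomial $w$ such that $\omega(s)\vcentcolon=w(\cos s)/\sin s$ is within $\delta$ of $1$ on $I$. Put $\ell\vcentcolon=m-\deg w$, let $\mathsf T_\ell$ and $\mathsf U_{\ell-1}$ be the Chebyshev polynomials of the first and second kinds, and set
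\[
  G(\xi)\ \vcentcolon=\ H_0+\sum_{i=1}^2\bigl(C_i\,\mathsf T_\ell(\xi_i)+S_i\,w(\xi_i)\,\mathsf U_{\ell-1}(\xi_i)\bigr)\,.
\]
In the coordinates $\theta\in(\ell I)^2$ given by $\xi_i=\cos(\theta_i/\ell)$, this is
\[
  H_0+\sum_{i=1}^2\bigl(C_i\cos\theta_i+S_i\,\omega(\theta_i/\ell)\sin\theta_i\bigr)\,.
\]
Taking $\delta$ small and then $\ell$ large makes it as close to $H$ as we like in $C^2((\ell I)^2)$. As $H$ is periodic, Lemma~\ref{L:persist} applies uniformly to its critical points at distance at least 1 from the boundary of this square. There are $(\ell|I|/2\pi)^2\rho(N,\Diamond_2)-O(\ell)$ of these.
\end{proof}

The lines on which one of $b_1$, $b_2$, $b_1+b_2$ is a multiple of $m+3$ divide the plane of exponents $b=(b_1,b_2)$ into triangles of area $\frac12(m+3)^2$. We call these \demph{tiles}.

\begin{lemma}\label{L:patch}
Let $G$ be a Hermitian polynomial with nonnegative exponents and degree at most $m$. For any finite set $\Sigma$ of tiles, there is a Hermitian polynomial $\widetilde G$ with exponents in their union such that $\nu(\widetilde G)\geq|\Sigma|\cdot\nu(G)$.
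\end{lemma}
\begin{proof}
The interior of a tile $\sigma$ contains a triangle $a\pm\conv\{0,me_1,me_2\}$ with $a\in\ZZ^2$. With the same sign, set
\[
  G_\sigma(x)\ \vcentcolon=\ x^a\,G\bigl(\Lambda(x_1^{\pm1}-1),\,\Lambda(x_2^{\pm1}-1)\bigr)\,,
\]
which has exponents in that triangle. In the coordinates $\xi_i=\Lambda(x_i^{\pm1}-1)$, the factor $x^a$ tends to 1 as $\Lambda\to\infty$. Fix $\Lambda$ so large that each $G_\sigma$ has $\nu(G)$ nondegenerate real critical points over $\RR^2_{>0}$.

Let $\chi$ be a convex piecewise linear function on $\RR$ that breaks exactly at the multiples of $m+3$, and put $\omega(b)\vcentcolon=\chi(b_1)+\chi(b_2)+\chi(b_1+b_2)$. On each tile $\sigma$, the function $\omega$ agrees with an affine function $c_\sigma+w_\sigma\cdot b$, and it is strictly larger off $\sigma$. Obtain $\widetilde G$ from $\sum_{\sigma\in\Sigma}G_\sigma$ by multiplying the coefficient of each $x^b$ by $\tau^{\omega(b)}$. Then
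\[
  \tau^{-c_\sigma}\,\widetilde G\bigl(\tau^{-w_{\sigma,1}}x_1,\tau^{-w_{\sigma,2}}x_2\bigr)\ \longrightarrow\ G_\sigma(x)\qquad\mbox{as }\tau\to0^+\,.
\]
For small $\tau$, each tile thus gives $\nu(G)$ nondegenerate real critical points of $\widetilde G$. Those from different tiles are distinct, as the vectors $w_\sigma$ are distinct.
\end{proof}

Let $Q$ be a centrally symmetric lattice polygon, let $[-s_0,s_0]$ be its projection to the first axis, and let $\ell(s)$ be the length of its vertical chord above $s$. The function $\ell$ is even and concave, and so it is nonincreasing on $[0,s_0]$. The convex set
\[
  \Delta\ \vcentcolon=\ \{(i,j)\in\RR^2\mid 0\leq i\leq2s_0\,,\ \ 0\leq 2j\leq\ell(i/2)\}
\]
has area $\frac12\vol(Q)$. Let $\Omega_k\vcentcolon=\{(i,j)\in\RR_{\geq0}^2\mid(i+1,j+1)\in k\Delta\}$.

\begin{lemma}\label{L:toTorus}
If the Hermitian polynomial $\widetilde G$ has exponents in $\Omega_k$, then $\rho(N,kQ)\geq2\,\nu(\widetilde G)$.
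\end{lemma}
\begin{proof}
Let $(i,j)\in\Omega_k\cap\ZZ^2$ and $n\vcentcolon=\lceil i/2\rceil$. Let $\mathcal A$ be the set of $a\in\ZZ^2$ such that both $a\pm(0,j)$ lie in $kQ$. For each integer $a_1$ with $|a_1|\leq n$, the chord of $kQ$ above $a_1$ has length at least $2j+2$, so $\mathcal A$ contains two points $(a_1,a_2)$ and $(a_1,a_2+1)$. It follows that the restrictions to the circle $\theta_2=\pi/2$ of the functions $\cos a\cdot\theta$ for $a\in\mathcal A$ span a space containing all real trigonometric polynomials in $\theta_1$ of degree at most $n$. The same holds for the functions $\sin a\cdot\theta$. One such trigonometric polynomial is
\[
  (2-2\cos\theta_1)^{\lfloor i/2\rfloor}(\sin\theta_1)^{i-2\lfloor i/2\rfloor}\ =\ \theta_1^i+O(\theta_1^{i+1})\,.
\]
Put $X\vcentcolon=\cos\theta_2$. Multiplying by $X^j$, we obtain an even real trigonometric polynomial $C_{ij}$ and an odd one $S_{ij}$, with frequencies in $kQ$. In the local coordinates $(\theta_1,X)$ at $(0,\pi/2)$, both have the form
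\[
  X^j\bigl(\theta_1^i+O(\theta_1^{i+1})+O(X)\bigr)\,.
\]

Write $\widetilde G=\sum G_{ij}x_1^ix_2^j$, fix an integer $M$ larger than every $i$ that occurs, and set
\[
  H\ \vcentcolon=\ \sum_{i,j}\tau^{-i-Mj}\bigl(C_{ij}\Re G_{ij}+\ii\,S_{ij}\Im G_{ij}\bigr)\,.
\]
This is a Floquet matrix for $\Gamma(N,kQ)$. In the coordinates given by $\theta_1=\tau x_1$ and $X=\tau^Mx_2$, it tends to $\widetilde G(x)$ with all derivatives on compact sets as $\tau\to0$. For small $\tau$ it has $\nu(\widetilde G)$ nondegenerate real critical points near $(0,\pi/2)$, and by~\eqref{Eq:reciprocal} as many near $(0,-\pi/2)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:polygon}]
Fix $\epsilon$, $m$, and $G$ as in Lemma~\ref{L:toPoly}. The set $\Omega_k$ contains $\vol(kQ)/(m+3)^2-O(k)$ tiles. By Lemmas~\ref{L:patch} and~\ref{L:toTorus},
\[
  \liminf_{k\to\infty}\frac{\rho(N,kQ)}{2\vol(kQ)}\ \geq\ \frac{\nu(G)}{(m+3)^2}\ \geq\ (1-\epsilon)\,\frac{m^2}{(m+3)^2}\cdot\frac{\rho(N,\Diamond_2)}{4}\,.
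\]
Let $m\to\infty$ and then $\epsilon\to0$. The function $\cos\theta_1+\cos\theta_2$ shows that $\rho(1,\Diamond_2)=4$, and Theorem~\ref{T:five}(1) below shows that $\rho(2,\Diamond_2)=32$. The bound $1-9/N$ follows from Theorem~\ref{T:main}.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Higher dimensions}\label{S:higher}

We add one direction of periodicity at a time.

\begin{lemma}\label{L:addOne}
Let $H$ be a Floquet matrix for $\Gamma(N,\Diamond_d)$. There is a Floquet matrix $\widehat H$ for $\Gamma(N,\Diamond_{d+1})$ with $\nu(\widehat H^{[j]})\geq4\sum_{n<j}\nu(H^{[n]})$ for all $j\leq N$.
\end{lemma}
\begin{proof}
Consider a nondegenerate real critical point $(\theta_0,\lambda_0)$ of $H^{[n]}$ with $n<N$. Near $\theta_0$, let $\lambda(\theta)$ be the eigenvalue, let $\psi(\theta)\in\CC^n$ be a unit eigenvector, and let $b(\theta)\in\CC^n$ consist of the first $n$ entries in column $n+1$ of $H$.

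We may assume that $\psi_n\neq0$ and $b^*\psi\neq0$ at $\theta_0$. To arrange the first, conjugate $H$ by a real rotation of the first $n$ coordinates that is close to the identity. For the second, add a small real constant to the entries $(n,n+1)$ and $(n+1,n)$. The critical points persist and both conditions are open, so we may treat the finitely many given critical points in turn.

Let $K(\theta,t)\vcentcolon=H(\theta)+tB$, where $B\vcentcolon=\sum_m(-1)^m\tau^{-2m}e_me_m^*$. Fix $n<j$ and substitute $t=(-1)^n\tau^{2n+1}T$ with $T\neq0$. The diagonal entries of $tB$ are then $O(\tau^3)$ for $m<n$, equal to $\tau T$ for $m=n$, equal to $-T/\tau$ for $m=n+1$, and of order at least $\tau^{-3}$ for $m>n+1$. The Schur complement of $K^{[j]}-\lambda$ onto the first $n$ coordinates is analytic at $\tau=0$, and it equals
\[
  H^{[n]}-\lambda+\tau\Bigl(Te_ne_n^*+\frac{bb^*}{T}\Bigr)+O(\tau^2)\,.
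\]
Hence $K^{[j]}$ has a simple eigenvalue, analytic in $(\theta,T,\tau)$, of the form
\[
  E\ =\ \lambda(\theta)+\tau\Bigl(T|\psi_n|^2+\frac{|b^*\psi|^2}{T}\Bigr)+O(\tau^2)\,.
\]
At $\tau=0$, the system $\partial_\theta E=\tau^{-1}\partial_TE=0$ has two regular solutions, with $\theta=\theta_0$ and $T=\pm|b^*\psi/\psi_n|$. They give two nondegenerate real critical points of $K^{[j]}$ for small $\tau>0$. Those arising from different $n$ have coordinates $t$ of different orders, and those from different critical points of $H^{[n]}$ have different limits $(\theta_0,\lambda_0)$. Thus $\nu(K^{[j]})\geq2\sum_{n<j}\nu(H^{[n]})$.

Finally, set $\widehat H\vcentcolon=K(\theta,\Lambda\cos\theta_{d+1})$, with $\Lambda$ larger than $|t|$ at all these points. This doubles the count.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:higher}]
Start with Proposition~\ref{P:main}, apply Lemma~\ref{L:addOne} repeatedly, and use $\sum_{2\leq n<j}\binom{n-2}{d}=\binom{j-2}{d+1}$. This gives
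\[
  \rho(N,\Diamond_d)\ \geq\ 6\cdot4^{d-1}\binom{N-2}{d+1}\,.
\]
Choose vertices $a_1,\dotsc,a_d$ of $Q$ maximizing $|\det(a_1,\dotsc,a_d)|$. By Cramer's rule, $Q\subset\sum_i[-a_i,a_i]$, so this determinant is at least $2^{-d}\vol(Q)$ in absolute value. Lemma~\ref{L:cover} completes the proof.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{A bipartite graph with five orbits of edges}\label{S:five}

The graph of~\cite[Sect.~6]{RST} is a subgraph of $\Gamma(2,\Diamond_2)$. In this section, $a,b,c,d,e$ are its edge labels and $u,v$ are the values of its potential. With $x=e^{\ii\,\theta_1}$ and $y=e^{\ii\,\theta_2}$, its Floquet matrix is
\[
  H\ =\ \begin{pmatrix}u&\overline f\\ f&v\end{pmatrix}\,,\qquad f\ \vcentcolon=\ a+bx+cy+dx^{-1}+ey^{-1}\,.
\]
For generic parameters there are 32 complex critical points. The experiment of~\cite[Rem.~6.4]{RST} used positive parameters, and the largest number of real critical points it found was 24.

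\begin{theorem}\label{T:five}
For this graph the following hold.
\begin{enumerate}
\item There are parameters with $\nu(H)=32$.
\item If $bd>0$ and $ce>0$, then $\nu(H)\leq24$.
\end{enumerate}
\end{theorem}
\begin{proof}
The eigenvalues of $H$ are $\frac12\bigl(u+v\pm\sqrt{(u-v)^2+4|f|^2}\,\bigr)$. When $u\neq v$, it follows that $\nu(H)$ is twice the number of nondegenerate critical points of $|f|^2$ on $\TT^2$.

For (1), take $(a,b,c,d,e)=(0,1,1,1,-1)$. Then $|f|^2=4\cos^2\theta_1+4\sin^2\theta_2$ has 16 nondegenerate critical points, and these persist for small $a\neq0$.

For (2), Lemma~\ref{L:persist} allows us to assume that the parameters are generic. We must show that $|f|^2$ has at most 12 critical points. Write $f=X+\ii\,Y$, where
\[
  X\ =\ a+B_1\cos\theta_1+B_2\cos\theta_2\,,\qquad Y\ =\ k_1B_1\sin\theta_1+k_2B_2\sin\theta_2\,.
\]
Here $B_1=b+d$ and $k_1=(b-d)/(b+d)$, and $B_2,k_2$ are formed likewise from $c,e$. The hypothesis is that $|k_i|<1$. Using $f\mapsto-f$, $\theta_i\mapsto\theta_i+\pi$, $\theta_i\mapsto-\theta_i$, and the exchange of indices, we may assume that $a>0$, $B_1>B_2>0$, $0<k_i<1$, and $k_1\neq k_2$.

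The critical points of $|f|^2$ are the solutions of $X\sin\theta_i=Yk_i\cos\theta_i$ for $i=1,2$. Those with $Y=0$ are the zeroes of $f$ and the four corner points $\theta\in\{0,\pi\}^2$. At one with $Y\neq0$, put $w\vcentcolon=X/Y$. Then
\[
  (\cos\theta_i,\sin\theta_i)\ =\ \frac{\sigma_i\,(w,k_i)}{\sqrt{w^2+k_i^2}}
\]
for signs $\sigma_i$, and the relation $X-wY=0$ becomes
\[
  a+\sigma_1F_1(w)+\sigma_2F_2(w)\ =\ 0\,,\qquad\mbox{where}\quad
  F_i(w)\ \vcentcolon=\ \frac{B_i(1-k_i^2)\,w}{\sqrt{w^2+k_i^2}}\,.
\]
The $F_i$ are odd and increasing. Hence at most two triples $(w,\sigma_1,\sigma_2)$ with $\sigma_1=\sigma_2$ solve this equation. There are $2n$ with $\sigma_1\neq\sigma_2$, where $n$ is the number of $w>0$ at which $\Phi\vcentcolon=F_1-F_2$ has absolute value $a$. Letting $z$ be the number of zeroes of $f$ on $\TT^2$, it suffices to show that
\begin{equation}\label{Eq:goal}
  z+2n\ \leq\ 6\,.
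\end{equation}

For $w>0$, the ratios $F_1/F_2$ and $F_1'/F_2'$ are positive multiples of positive powers of $(w^2+k_2^2)/(w^2+k_1^2)$, and so they are strictly monotone. Thus $\Phi$ has at most one critical point on $(0,\infty)$. It vanishes at 0 and has limit
\[
  L\ \vcentcolon=\ B_1(1-k_1^2)-B_2(1-k_2^2)
\]
at infinity. Consequently $n\leq3$, and $n=3$ requires both that $\Phi$ change sign on $(0,\infty)$ and that $a<|L|$. If $\Phi$ does not change sign and $a<|L|$, then $n=1$. Note that $k_1<k_2$ implies that $\Phi>0$ on $(0,\infty)$.

The zeroes of $f$ correspond to the points of intersection of the ellipses
\[
  \eta^2\ =\ k_1^2\bigl(B_1^2-(\xi-a)^2\bigr)\qquad\mbox{and}\qquad \eta^2\ =\ k_2^2\bigl(B_2^2-\xi^2\bigr)\,.
\]
Thus $z$ is twice the number of roots in $(-B_2,B_2)$ of the difference of the right sides,
\[
  q(\xi)\ \vcentcolon=\ (k_2^2-k_1^2)\,\xi^2+2ak_1^2\,\xi+k_1^2(B_1^2-a^2)-k_2^2B_2^2\,.
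\]
This satisfies $q(\pm B_2)=k_1^2\bigl(B_1^2-(a\mp B_2)^2\bigr)$. If $z=0$, then~\eqref{Eq:goal} holds as $n\leq3$.

Suppose that $z=2$. Then $q(-B_2)<0<q(B_2)$, so $a>B_1-B_2$. If $\Phi$ changes sign, then $k_1>k_2$ and $F_1/F_2$ is increasing, which gives
\[
  0\ <\ L\ <\ (B_1-B_2)(1-k_2^2)\ <\ a\,.
\]
In either case $n\leq2$, and~\eqref{Eq:goal} holds.

Suppose that $z=4$. As the ellipses meet, $a-B_1<B_2<a+B_1$, and so $q(B_2)>0$. Both roots of $q$ lie in $(-B_2,B_2)$. It follows that $k_1<k_2$, that $q(-B_2)>0$, and that the vertex of the parabola $q$ lies to the right of $-B_2$. The last two statements are the inequalities $a<B_1-B_2$ and $ak_1^2<B_2(k_2^2-k_1^2)$. Therefore
\[
  L\ =\ (B_1-B_2)(1-k_1^2)+B_2(k_2^2-k_1^2)\ >\ a(1-k_1^2)+ak_1^2\ =\ a\,.
\]
Since $\Phi>0$, we have $n=1$. This proves~\eqref{Eq:goal} in the last case.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
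\end{document}
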